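# Slanted snaking in nonreciprocally coupled Cahn–Hilliard equations: a proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical continuation indicates that two nonreciprocally coupled Cahn–Hilliard equations have localized patterns on slanted snaking branches. We prove this for the standard quartic potentials, without computer assistance and without assuming the existence of fronts. The result holds whenever the antisymmetric coupling exceeds the symmetric one, for every rigidity ratio but one, and for an open set of effective temperatures. On every large ring, two branches of symmetric localized states drift in mean concentration while passing a number of folds proportional to the domain size. Equally many symmetric and resting asymmetric states coexist at fixed mean concentrations. If the inhibitor is the faster field, arbitrarily many of these states can be stable. The proof locates a regime in which front pinning is governed by an explicit rational map.

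*Keywords:* nonreciprocal Cahn–Hilliard model, localized states, slanted snaking, front pinning, separatrix map.

## 1. Introduction

A passive mixture that demixes normally coarsens until one domain of each phase remains. Nonreciprocal interactions between two conserved species can halt this process and select a finite wavelength (Frohoff-Hülsmann, Wrembel & Thiele, 2021). For such a pair of Cahn–Hilliard (CH) equations, Frohoff-Hülsmann & Thiele (2021) found numerically that patterned patches coexist with a uniform background. The patches lie on two branches that fold back and forth while drifting in mean concentration.

Later work explained why asymmetric patches stay at rest (Frohoff-Hülsmann et al., 2023) and predicted the coexisting phases by a Maxwell construction (Greve et al., 2025). Both studies use the indefinite variational structure of the steady equations, which we also need. Their branches of localized states are computed numerically.

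Slanted snaking is characteristic of systems with a conservation law and has been studied by asymptotics and continuation (Dawes, 2008; Thiele et al., 2013; Knobloch, 2016). The review by Bramburger, Hill & Lloyd (2026, Sec. 2.4.3 of the arXiv version) lists its rigorous theory as an open problem.

More is known about ordinary snaking on the line (Woods & Champneys, 1999). Beck et al. (2009) showed that a loop of fronts between a uniform and a periodic state forces it, and Makrides & Sandstede (2019) treated stability under hypotheses on these fronts. Van den Berg, Duchesne & Lessard (2025) verified such loops by computer for the Swift–Hohenberg and Gray–Scott equations. These results do not impose conserved masses. A proof by hand faces the further difficulty that pinning near onset is exponentially weak (Chapman & Kozyreff, 2009).

Here we prove slanted snaking for the coupled CH equations. We first reduce the steady problem to a perturbed perfect-square Lagrangian of the type known from functionalized CH energies (Gavish et al., 2011). We then place the pattern close to a separatrix, where pinning is only algebraically weak and can be detected with a separatrix map (cf. Chirikov, 1979).

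Section 2 gives the model and the theorem. Section 3 constructs the fronts, Section 4 the slanted branches, and Section 5 proves stability. Section 6 discusses the limits of the result.

## 2. Model

On a ring of length $\ell$ we consider
$$
\begin{aligned}
\partial_t\phi_1&=\partial_x^2\left[-\phi_1''+a\phi_1+\phi_1^3-(\rho+\alpha)\phi_2\right],\\
\partial_t\phi_2&=Q\,\partial_x^2\left[-\kappa\phi_2''+(a+a_\Delta)\phi_2+\phi_2^3-(\rho-\alpha)\phi_1\right],
\end{aligned}\tag{1}
$$
with $Q,\kappa>0$. This is the model of Frohoff-Hülsmann & Thiele (2021), with $\ell$ absorbed into $x$. Both means $\bar\phi_1,\bar\phi_2$ are conserved. We assume
$$
\Delta=\alpha^2-\rho^2>0,\qquad \vartheta=\kappa^2\frac{\alpha+\rho}{\alpha-\rho}<1 .\tag{2}
$$
Exchanging the fields and dividing both by $\sqrt\kappa$ replaces $\vartheta$ and $\tau=Q\kappa$ by their reciprocals. Hence the second condition only excludes $\vartheta=1$. Changing the sign of $\phi_2$ if necessary, we take $\alpha>0$.

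We express the two temperatures through $\varepsilon,\delta>0$:
$$
a=\sqrt{\frac\Delta\kappa}\left(1-\frac{1-\vartheta}{84\vartheta\varepsilon^2}\right),\qquad
a+a_\Delta=-\sqrt{\kappa\Delta}\left(1+\frac{(1-\vartheta)(1+15\varepsilon^2/\delta)^2}{84\varepsilon^2}\right).\tag{3}
$$
Small $\varepsilon$ means a deep quench, and large $\delta$ places $a_\Delta$ slightly below an explicit threshold. Set
$$
k_0^2=\frac{\sqrt{\Delta/\kappa}}{\delta},\quad q=\frac{28\varepsilon^2\vartheta}{(1-\vartheta)\delta},\quad A_1=k_0\sqrt q,\quad A_2=k_0\sqrt{\kappa q/\vartheta},
$$
$$
\phi_1=A_1u-\frac{k_0^2}{3A_1},\qquad \phi_2=A_2y-\frac{\kappa k_0^2(1+15\varepsilon^2/\delta)}{3A_2}.
$$
In the variables $k_0x$ and $k_0^4t$, the ring has length $L=k_0\ell$ and (1) becomes exactly
$$
\begin{aligned}
u_t&=\partial_x^2\left[-u''-u^2+qu^3+\delta(u-y)\right],\\
y_t&=\tau\,\partial_x^2\left[-y''-y^2+qy^3+\tfrac{\varepsilon^2}{\delta}(28y^3-15y^2)+\delta(u-y)\right].
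\end{aligned}\tag{4}
$$

In a steady state the brackets are constants, which we write as $-m$ and $-m-\varepsilon^2f/\delta$. We call $\mu=(m,f)$ the chemical potentials. With $\xi=\delta(u-y)$ and $R(y)=7y^4-5y^3+fy$ we obtain
$$
y''=m-y^2+\xi+O(\delta^{-1}),\qquad \xi''=-2y\xi-\varepsilon^2R'(y)+O(\delta^{-1}).\tag{5}
$$
This system is reversible and has the first integral
$$
\delta\Big[\tfrac12(u'^2-y'^2)-\int_y^u(m-z^2+qz^3)\,dz\Big]-\tfrac12\xi^2+\varepsilon^2R(y).
$$
The system and the integral are polynomial in $1/\delta$. Thus $\delta=\infty$ is a regular limit. It has the Lagrangian
$$
\mathcal L=\tfrac12(y''+y^2-m)^2+\varepsilon^2R(y).\tag{6}
$$

A *localized state with $j$ peaks* will mean a steady state in which a patch of $j$ large oscillations is joined by two fronts to a uniform background. Away from the fronts, the patch and the background are exponentially close to a periodic and a constant solution, respectively.

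**Theorem.** Assume (2) and (3), with $\varepsilon$ sufficiently small and $\delta\ge\delta_0(\varepsilon)$. There are a straight line in the $(\bar\phi_1,\bar\phi_2)$-plane with affine coordinate $s$, a compact interval $I$, and a smooth function $\hat s(n,\theta)$ on $I\times\mathbb R/\mathbb Z$ with the following properties.

**(a) Branches.** For all large $L$ there are two smooth curves of reflection-symmetric localized states with means on this line, one for even and one for odd $j$. Each is a chain of arcs, labelled by the $j$ of that parity with $j/L\in I$ and parametrized by one period of $\theta$. On each arc,
$$
s=\hat s(j/L,\theta)+O(1/L)\quad\text{in }C^1 .
$$

**(b) Slant and folds.** One has $|\hat s(n,\theta)-n|\le|I|/10$, and $\hat s(n,\cdot)$ is nonconstant for every $n$. Each curve reverses its direction in $s$ at least $|I|L-O(1)$ times.

**(c) Multiplicity.** For almost every $s$ in the middle half of $I$ there is $C$ such that, for all large $L$, at least $L/C$ symmetric and $L/C$ asymmetric localized steady states have the means $s$.

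**(d) Stability.** Let $Q\kappa<1$. For almost every such $s$ there is $C$ such that, for $L\ge L_0(\varepsilon,s)$ and $\delta\ge\delta_1(\varepsilon,s,L)$, at least $L/C$ symmetric states with the means $s$ are orbitally asymptotically stable under mass-preserving perturbations.

The line can be given any prescribed direction, for example $\bar\phi_2-\bar\phi_1=\text{const}$. Alternatively it can be a tie line, joining the means of background and pattern. The patterned fraction of the ring then sweeps any prescribed compact subinterval of $(0,1)$.

The values $\alpha=1.65$, $\rho=1.35$, $\kappa=0.14$, $Q=1$ of the numerical study give $\vartheta=0.196$ and $Q\kappa=0.14$. They are therefore covered, at the temperatures (3).

## 3. Homogeneous states and fronts

In this section $\delta=\infty$. We choose constants in the following order: $b_0$ small, $M$ large, $h_0$ small, $\varepsilon$ small. The symbol $o(1)$ denotes a quantity that these choices make arbitrarily small. Constants in $\lesssim$ and $\asymp$ are independent of $M,h_0,\varepsilon$. Constants in $O(\cdot)$ are independent of $\varepsilon$.

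### 3.1 Spatial dynamics

Up to a total derivative, $\mathcal L=\frac12y''^2-2yy'^2+F(y)$ with $F=\frac12(y^2-m)^2+\varepsilon^2R$. For $\mu$ near $(1/4,5/4)$, the function $F$ has minima $y_\pm=\pm\sqrt m+O(\varepsilon^2)$.

Put $A=y_+-y_-$ and $y=y_-+Aw$, and use $\sqrt A\,x$ as the spatial variable. With $v=w'$, the Lagrangian $(\mathcal L-F(y_+))/A^4$ is equivalent to
$$
\tfrac12(w''-P)^2+\varepsilon^2G,\qquad G=7P^2+(p-5)v^2+r(1-6W),\tag{7}
$$
where $P=w-w^2$ and $W=w^2/2-w^3/3$. To see this, compare the coefficients of $v^2$, and note that the remaining quartic is fixed by its leading coefficient and by its values and vanishing slopes at $0$ and $1$. This gives $\varepsilon^2(p-5)=-(y_++y_-)/A$ and $\varepsilon^2r=(F(y_-)-F(y_+))/A^4$, so
$$
p=5+\frac{f-15m}{4m^{3/2}}+O(\varepsilon^2),\qquad r=\frac{5m-f}{8m^{3/2}}+O(\varepsilon^2).\tag{8}
$$
Thus $(p,r)$ near $(0,0)$ are analytic coordinates for $\mu$, uniformly in $\varepsilon$.

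The background is $w=1$. Its linearization has the symbol
$$
(k^2-1)^2+2\varepsilon^2\left[7+3r+(p-5)k^2\right]>0,\tag{9}
$$
so it is a hyperbolic equilibrium of the spatial dynamics. It lies in the zero level of the Hamiltonian
$$
H=\pi_wv+\pi_vP+\tfrac12\pi_v^2-\varepsilon^2G .
$$

Introduce
$$
h=W-\tfrac12v^2,\qquad N=v^2+P^2,\qquad \pi_w=-cP+\beta v,\qquad \pi_v=cv+\beta P .
$$
On $H=0$ we take the small root $\beta$ of $\beta N=\varepsilon^2G-\frac12(cv+\beta P)^2$. Hamilton's equations become
$$
\begin{aligned}
w''&=(1+\beta)P+cv,\qquad h'=-cv^2-\beta vP,\\
Nc'&=(1+P_w)(P^2-v^2)\beta+\beta^2P^2-c^2v^2+\varepsilon^2(vG_v-PG_w).
\end{aligned}\tag{10}
$$
On the sections of minima and maxima of $w$ we use the coordinates $(h,c)$. There $\pi_w\,dw=-c\,dh$, so the maps between sections preserve area. Spatial reflection acts by $c\mapsto-c$.

For $\varepsilon=c=0$, the orbits with $0<h<1/6$ are periodic. They surround the background and are bounded by the pulse $\frac32\operatorname{sech}^2(x/2)$, on which
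$$
\int v^2=\tfrac65,\qquad \int P^2=\tfrac67,\qquad\int W=\tfrac35 .\tag{11}
$$
We write
$$
\Lambda(h)=\log(1/h),\qquad \sigma(h)=\varepsilon\sqrt{h\Lambda},\qquad \omega(h)=\sigma/h,\qquad \Lambda_*=\log(1/\varepsilon^2).
$$

### 3.2 Orbits that leave the background

Let $S(h)=\oint v^2dx$ and $V(h)=\oint G\,dx$ on the unperturbed periodic orbits. Along these orbits,
$$
7P^2-5v^2=12h(1-w)^2+\big[(w-3w^2+12h)v\big]' .
$$
Therefore, at $r=0$,
$$
\frac VS=p+\frac{12h}{S}\oint(1-w)^2dx .\tag{12}
$$
The last term is positive. It tends to $2$ as $h\to1/6$ and is asymptotic to $10h\Lambda$ as $h\to0$.

**Lemma 1.** Let $|p|\le h_0\Lambda(h_0)$ and $r=O(\varepsilon)$. In the section of minima, the unstable manifold of the background contains a graph $c=c^u(h)$ over $[h_0/2,1/6)$. As $\varepsilon\to0$, the difference $c^u/\varepsilon-\sqrt{2V/S}$ tends to zero on compact sets, with all derivatives in $(h,p,r)$.

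*Proof.* Put $c=\varepsilon C$ and use polar coordinates about $(w,v)=(1,0)$. Since $G$ vanishes quadratically there, (10) extends analytically to radius zero. To first order,
$$
C'=\varepsilon\operatorname{div}_{(w,v)}\!\Big[(G-\tfrac12C^2v^2)\,(-P,v)/N\Big].
$$
By the divergence theorem, the return map is the identity plus $\varepsilon$ times the vector field
$$
\dot h=-CS,\qquad \dot C=\tfrac12C^2S_h-V_h,
$$
up to $O(\varepsilon^2)$.

In the variables (radius, $C$), this field has a hyperbolic saddle at radius zero and $C=\sqrt{2(2+p+3r)}$. Its unstable curve is $\frac12C^2S=V$, which reaches $h_0/2$ by (12). The $\lfloor1/\varepsilon\rfloor$-th iterate of the return map converges smoothly to the time-one map. The claim follows from the smooth dependence of unstable manifolds on the map. ∎

### 3.3 Passage near the separatrix

A *half-lap* is an orbit segment from a minimum $(h,c)$ to the next maximum $(\tilde h,\tilde c)$. We allow complex data, so that Cauchy's inequalities supply derivative bounds.

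**Lemma 2.** Fix $K_0$. Evaluate $\Lambda,\sigma$ at $\bar h>0$ and suppose $\varepsilon^2\Lambda\le K_0\bar h$. For small $\bar h$, the half-lap map is analytic on
$$
|h-\bar h|\le\bar h/2,\quad |c|\le K_0\sigma,\quad |p|\le1,\quad |r|\le K_0\bar h\Lambda .
$$
Uniformly as $\bar h\to0$,
$$
\tilde c=c-\tfrac12\varepsilon^2\big[(12-p)\Lambda-r/h\big]+o(\varepsilon^2\Lambda),\qquad
\tilde h=h-\tfrac35\tilde c+o(\sigma).\tag{13}
$$
The half-lap has length $\frac12\log(72/h)+o(1)$, and the integrals of $v^2,P^2,W$ over it tend to half the values (11).

*Proof.* Constants here may depend on $K_0$. Fix a small $\varrho$. Integrate along the straight segment from $0$ to the point $x_1$ with $\sqrt{2h}\,e^{x_1}=2\varrho$. On it $|\operatorname{Im}x|\le\pi/12$.

Suppose that $c=O(\sigma)$ and that $(w,v)$ is relatively close to $\sqrt{2h}(\cosh x,\sinh x)$. Then $|N|\asymp\bar h|e^{2x}|$, and (10) gives
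$$
|\beta|+|c'|\lesssim\varepsilon^2\big(1+\Lambda|e^{-2x}|\big).\tag{14}
$$
Thus $c$ changes by $O(\varepsilon^2\Lambda)=O(\sigma)$.

The equation for $w$ differs from $w''=w$ by coefficients of size $|w|+|\beta|+|c|$, whose integral is $O(\varrho)+o(1)$. Gronwall's inequality gives the same bound for the relative error in $(w,v)$. This closes the bootstrap.

Inserting the approximation into (10) yields
$$
\frac{c'}{\varepsilon^2}=\frac{r}{h\cosh^22x}+p-12+O(|e^{-2x}|)+\big(O(\varrho)+o(1)\big)\big(1+\Lambda|e^{-2x}|\big).
$$
Moreover, $x_1=\Lambda/2+O_\varrho(1)$ and $\int_0^\infty\operatorname{sech}^2 2x\,dx=\frac12$.

At $x_1$ the orbit is $o(1)$-close to the pulse at the complex position $-\log(6/\varrho)+O(\varrho)$. The remaining segment has bounded length and $N\ne0$ on it. It converges to the pulse, and $c$ changes along it by $O_\varrho(\varepsilon^2)$. Since $\varrho$ is arbitrary, the statements about $\tilde c$, the length and the integrals follow.

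Finally, $v$ and $P$ decay exponentially with the distance from the maximum. Integrating $h'$ and using (14) gives $\tilde h-h=-\tilde c\int v^2+O(\varepsilon^2)+o(\varepsilon^2\Lambda)$. Both errors are $o(\sigma)$. ∎

Let $\Phi:(h,c)\mapsto(h^+,c^+)$ send a minimum to the *preceding* minimum. It is composed of the half-lap map, its inverse and reflections. Scale
$$
\gamma=12\varepsilon^2\Lambda_*,\qquad h=\tfrac65\gamma\eta,\qquad c=\gamma d,\qquad r=\tfrac65\gamma^2b/\varepsilon^2 .
$$
By Lemma 2, as $\varepsilon,p\to0$ the map $\Phi$ converges, with derivatives on compact subsets of $\{\eta>0,\ \eta^+>0\}$, to
$$
\eta^+=\eta+d+\tfrac12g(\eta),\qquad d^+=d+\tfrac12\big(g(\eta)+g(\eta^+)\big),\qquad g(\eta)=1-\frac b\eta .\tag{15}
$$
Equivalently, $\eta_{i+1}-2\eta_i+\eta_{i-1}=g(\eta_i)$. For fixed complex $p$, the constant $1$ in $g$ is replaced by $1-p/12$.

**Lemma 3.** For small $b>0$, one branch of the unstable manifold of the saddle $(b,0)$ of (15) is an increasing graph over $[b,\infty)$. Along it, $d^2\sim2\eta$ and the slope is asymptotic to $d/(2\eta)$. The quantity
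$$
\mathcal E=\tfrac12d^2-\eta+b\log\eta
$$
converges along each orbit of this branch, and two of the limits differ by more than $1/10$.

*Proof.* The Jacobian has positive entries, and its trace at $(b,0)$ is $2+1/b$. So the branch is an increasing graph, on which $\eta_i\to\infty$.

Index each orbit so that $\eta_0\in[\frac12,2]$. The second differences for $i\ge0$ lie in $[1-2b,1]$ and tend to $1$. Hence $\eta_i\asymp(i+1)^2$, $\eta_i\sim i^2/2$ and $d_i\sim i$.

A tangent sequence is positive and increasing, and satisfies $t_{i+1}-2t_i+t_{i-1}=b\eta_i^{-2}t_i$. Since $\sum i\eta_i^{-2}<\infty$, its increments have a positive finite limit. The slope is therefore asymptotic to $1/i$.

The increment of $\mathcal E-g^2/8$ equals the error of the trapezoidal rule for $\int_{\eta_i}^{\eta_{i+1}}g$, which is $O(b(i+1)^{-3})$. Hence $\mathcal E$ converges, to a value within $O(b)$ of its value at $i=0$.

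If $\eta_0\le1$, the recurrence at $i=-1$ gives $1-b/\eta_{-1}\le1-\eta_{-1}$, so $\eta_{-1}\le\sqrt b$. Then $d_0=\eta_0+\frac12+O(\sqrt b)$ and
$$
\lim_{i\to\infty}\mathcal E=\tfrac12\big(\eta_0-\tfrac12\big)^2+O(\sqrt b).\tag{16}
$$
Compare $\eta_0=\frac12$ with $\eta_0=1$. ∎

### 3.4 Orbits that approach the pattern

From now on $b\in[b_0/2,2b_0]$, so that $r\asymp\varepsilon^2\Lambda_*^2$, and $|p|\le h_0\Lambda(h_0)$. The saddle of (15) persists and gives a symmetric periodic orbit $\Gamma$, hyperbolic within its energy level. This is the pattern. Put $h_M=\frac65\gamma M$.

**Lemma 4.** One branch of the stable manifold of $\Gamma$ is an increasing graph $c=c^s(h)$ up to $h=2h_0$, and $dh^+/dh>1$ along it. For $h\ge h_M$,
$$
(c^s)^2=(20+o(1))\sigma^2,\qquad \tfrac14\le\frac{h\,\partial_hc^s}{c^s}\le1,
$$
$$
|\partial_pc^s|\lesssim\sigma+O(\gamma),\qquad r\,\partial_rc^s=O(\gamma).
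$$

*Proof.* For $h\le2h_M$ the claims follow from Lemma 3 and the convergence to (15).

For $h\ge h_M$ we have $\omega\lesssim M^{-1/2}$ and $r=o(h\Lambda)$. Lemma 2 then gives
$$
h^+-h=\tfrac65c+o(\sigma),\qquad c^+-c=(12+o(1))\varepsilon^2\Lambda\tag{17}
$$
on complex polydiscs with radii comparable to $h$ and $\sigma$. Thus the increment of $c^2$ is $(20+o(1))\varepsilon^2\Lambda$ times that of $h$. Summation proves the first estimate inductively.

Let $k=h\,\partial_hc^s/c^s$. Cauchy's inequalities applied to (17) give
$$
k^+=k+\frac{6c}{5h}\Big[k\big(\tfrac12-k\big)+o(1)\Big],\qquad \frac{dh^+}{dh}=1+\frac{6c}{5h}\big(k+o(1)\big).
$$
Hence $[\frac14,1]$ is invariant and the graph continues.

For $z=p$ or $r$, differentiate the invariance relation and use area preservation:
$$
(\partial_zc^s)(h^+)=\Big(\frac{dh^+}{dh}\Big)^{-1}\partial_zc^s(h)+\partial_zc^+-(\partial_hc^s)(h^+)\,\partial_zh^+ .
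$$
We bound the last two terms by Cauchy's inequalities on $|p|\le1$ and $|r|\le h\Lambda$. For $z=p$ they are $\lesssim\varepsilon^2\Lambda\asymp c^+-c$, and their sum is $\lesssim\sigma$. For $z=r$ they are $\lesssim\varepsilon^2/h=\omega\varepsilon^2/\sigma$. Each step increases $\log h$ by an amount $\asymp\omega$, so their sum is $\lesssim\varepsilon^2/\sigma(h_M)\lesssim1/\Lambda_*$. Since $r/\Lambda_*=O(\gamma)$, both derivative bounds follow. ∎

### 3.5 A loop of pinned fronts

On $h\in[h_0/2,2h_0]$ define $D=c^u-c^s$. Its zeros are fronts from the background to $\Gamma$.

**Proposition 5.** The equation $D=0$ has a unique solution $p=Z(h,r)$, and $\partial_pD>0$. The function $Z$ is analytic, with $Z_h=O(1)$ and $rZ_r=O(\varepsilon\Lambda_*)$. For every $r$ it is nonconstant in $h$.

*Proof.* By (12) and Lemmas 1 and 4,
$$
(c^u)^2-(c^s)^2=2\varepsilon^2\big[p+o(h_0\Lambda(h_0))\big],
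$$
so $D$ changes sign in the allowed range of $p$. Moreover, $\partial_pc^u\gtrsim\varepsilon/\sqrt{h_0\Lambda(h_0)}$, which dominates $\partial_pc^s$. This gives existence and uniqueness. The bounds on $Z$ follow from $D_h=O(\varepsilon)$ and $rD_r=O(\gamma)$.

To prove nonconstancy, we transport the difference found in (16) out to $h_0$.

*An almost conserved quantity.* For $h\ge h_M$, the map $\Phi$ preserves area and is close to the identity on the rescaled polydiscs. It therefore has Poincaré's midpoint generating function $K$, defined by
$$
h^+-h=K_c,\qquad c^+-c=-K_h ,
$$
with derivatives evaluated at the midpoint of the step. Expand $K\circ\Phi-K$ about this midpoint. The linear term vanishes and the quadratic terms cancel, so $|K\circ\Phi-K|\lesssim\sigma^2\omega^3$ on smaller polydiscs.

On the graph of $c^s$ put $\varpi(h)=(K\circ\Phi-K)/(h^+-h)$. Cauchy's inequalities and the slope bound in Lemma 4 give $|\varpi|\lesssim\sigma\omega^3$ and $|\varpi'|\lesssim\omega^4$. Consequently
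$$
K(h,c^s(h))-\int_{h_M}^h\varpi
$$
changes in one step by $\lesssim\sigma^2\omega^4=\varepsilon^4\Lambda^2\omega^2$. Since $\sum\omega^2\lesssim\omega(h_M)$, its total change between $h_M$ and $h_0$ is $\lesssim\gamma^2M^{-1/2}$. The integral of $\varpi$ over any single step obeys the same bound.

*Comparison of two orbits.* Within one step of $\eta=M$, the gradient of the generating function of (15) differs from $\nabla\mathcal E$ by $\lesssim M^{-2}$ in $\eta$ and by $\lesssim M^{-3/2}$ in $d$. On such a step, therefore, $K=\frac65\gamma^2(\mathcal E+o(1))$ up to a constant.

Lemma 3 and the preceding estimate now give two points on the graph of $c^s$, within one step of $h_0$, whose values of $K$ differ by at least
$$
\gamma^2/10=14.4\,\varepsilon^4\Lambda_*^2 .\tag{18}
$$

*Contradiction.* Suppose $Z(\cdot,r)$ were constant. Then $c^s=c^u$ at that value of $p$. By Lemma 1, the function $K(h,c^u(h))$ has second derivative $O(\varepsilon^2)$ near $h_0$. A step there has length $O(\varepsilon)$, and the values of $K$ at its ends differ by $O(\varepsilon^5)$. So $K$ oscillates by only $O(\varepsilon^4)$ within a step. This contradicts (18), because $\Lambda_*\to\infty$. ∎

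Successive minima of one front have the same value of $Z$. Along $p=Z(h,r)$, the map $h\mapsto h^+$ has derivative $1+O(\varepsilon)$ and no fixed point. We can therefore choose a smooth increasing coordinate $\theta(h,r)$ in which it is $\theta\mapsto\theta+1$.

The fronts then form the surface $p=Z(\theta,r)$, where $Z$ is periodic and nonconstant in $\theta$. It oscillates by $O(\varepsilon)$. For $\theta\in[-1,2]$ we fix the coordinate by rescaling the step that starts at $h_0$, so that the bound on $rZ_r$ is retained. The projection of the surface to the $\mu$-plane has diameter $O(\varepsilon\Lambda_*)$.

Hyperbolicity, $\partial_pD>0$ and nonconstancy are open conditions. At fixed $\varepsilon$, the surface therefore persists for all large finite $\delta$.

## 4. Snaking of localized states

### 4.1 Localized states on a ring

As affine coordinates for $(\bar\phi_1,\bar\phi_2)$ we use the mean of $\mathbf z=(-\xi/\varepsilon^2,\,y)$. Let $\mathbf z_0(\mu)$ be its background value, and let $T(\mu)=(1+o(1))\Lambda_*$ be the period of $\Gamma$. The lever rule at peak density $n$ reads
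$$
\mathbf M(\mu,n)=\mathbf z_0+n\oint_\Gamma(\mathbf z-\mathbf z_0)\,dx .\tag{19}
$$
We restrict $n\Lambda_*$ to a compact subinterval of $(0,1)$. Both phases then occupy a length proportional to $L$.

We glue fronts as in Beck et al. (2009), using the following standard fact (Shilnikov, 1967; Deng, 1989). Near a hyperbolic equilibrium or fixed point, an orbit segment is uniquely determined by its stable coordinates at entry, its unstable coordinates at exit, and a long passage time. It is exponentially close in that time to the corresponding orbits in the stable and unstable manifolds. The same holds for derivatives with respect to data and parameters.

**Lemma 6.** For large $L$ there are functions $E=E_{L,j}$, exponentially small in $L$ in the $C^1$ norm, such that every solution of
$$
D(h_1,\mu)=E(h_1,h_2,\mu),\qquad D(h_2,\mu)=E(h_2,h_1,\mu)\tag{20}
$$
gives an $L$-periodic localized state with $j$ peaks between minima $h_1$ and $h_2$. The state is symmetric if $h_1=h_2$. Its mean is $\mathbf M(\mu,j/L)+O(1/L)$ in $C^1$.

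*Proof.* Consider the orbit that leaves the section at $h_2$, passes the background, and returns at $h_1$ after a long distance $X$. Up to errors exponentially small in $X$, its ends are $(h_2,-c^u(h_2))$ and $(h_1,c^u(h_1))$, and its energy is that of the background.

In the same energy level, take the orbit of $j$ returns from $h_1$ to $h_2$ that passes near $\Gamma$. Its ends are exponentially close to $(h_1,c^s(h_1))$ and $(h_2,-c^s(h_2))$.

The total length is $X+jT+O(1)$, and its derivative in $X$ is close to $1$. Setting it equal to $L$ determines $X$. Since the energies agree, the orbit closes when the values of $c$ agree at both junctions. This is (20), and its symmetry follows from reversibility and uniqueness.

The fronts converge exponentially to their limits, so they change the integral of $\mathbf z$ by $O(1)$ in $C^1$. ∎

### 4.2 Dependence of the means on the chemical potentials

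For $\delta=\infty$ we have $\mathbf z=\varepsilon^{-2}\nabla_\mu\mathcal L$. The action
$$
\mathcal A(\mu)=\varepsilon^{-2}\oint_\Gamma\big(\mathcal L-F(y_+)\big)dx
$$
is stationary under changes of the profile and of the period, because $\Gamma$ has the energy of the background. Hence
$$
\mathbf M=\nabla_\mu(\Omega+n\mathcal A),\qquad \Omega=\varepsilon^{-2}F(y_+)=7m^2+\sqrt m\,(f-5m)+O(\varepsilon^2).
$$

**Lemma 7.** On the front surface, for $\delta=\infty$,
$$
\nabla\mathcal A=(1+o(1))\Lambda_*\nabla r+\tfrac65\nabla p+o(1),\tag{21}
$$
$$
\partial_\mu\mathbf M=-(1+o(1))\frac nr\,\nabla r\,\nabla r^{\mathsf T}+O(1),\qquad \det\partial_\mu\mathbf M<0 .\tag{22}
$$

*Proof.* By scaling, $\mathcal A=A^{7/2}\mathcal V(p,r)$ with $A=1+o(1)$. Stationarity gives $\mathcal V_p=\oint v^2$ and $\mathcal V_r=\oint(1-6W)$.

The minimum of $\Gamma$ lies at $h_\Gamma=(1+o(1))\,r/((12-p)\Lambda_*)$. By Lemma 2 and (11),
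$$
\mathcal V=\tfrac65p+o(1),\qquad \mathcal V_p=\tfrac65+o(1),\qquad \mathcal V_r=\log(72/h_\Gamma)-\tfrac{18}5+o(1).
$$
These estimates hold on complex neighbourhoods in $(p,b)$. Thus $\mathcal V_{rr}=-(1+o(1))/r$, while $\mathcal V_{rp}$ and $\mathcal V_{pp}$ are bounded. This proves (21) and the first part of (22).

Let $e=(1,5)+o(1)$ be tangent to the level curve of $r$. By (8), $f-5m\to0$ and $r_{ee}\to0$ as $\varepsilon\to0$. Therefore
$$
(\Omega+n\mathcal A)_{ee}=14+nA^{7/2}\mathcal V_r\,r_{ee}+o(1)=14+o(1).
$$
In the direction $\nabla r$ the Hessian is negative, since $n/r\to\infty$. It is therefore indefinite. ∎

### 4.3 Slant, folds and multiplicity

We now prove (a)–(c), first for $\delta=\infty$. Let $\mu_*$ be the point of the front surface with $\theta=0$ and $b=b_0$. Consider a control line $\nu\cdot\mathbf M=\text{const}$, with $|\nu|=1$, through $\mathbf M(\mu_*,n_*)$.

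On the front surface put $\Xi(\theta,r,n)=\nu\cdot\mathbf M$. By (22) and Proposition 5, $\Xi$ oscillates by $O(\varepsilon)$ in $\theta$, and
$$
r\,\partial_r\Xi=-(1+o(1))\,n\,\nu\cdot\nabla r(\mu_*)+O(\varepsilon\Lambda_*).\tag{23}
$$

*A prescribed direction.* Up to constants, $\bar\phi_1=A_1(M_2-\varepsilon^2M_1/\delta)$ and $\bar\phi_2=A_2M_2$, and $A_2/A_1$ is fixed. So, up to sign, $\nu$ either equals $(1,0)$ or tends to $(0,1)$ as $\delta\to\infty$. Since $\nabla r=(5,-1)+o(1)$, the right-hand side of (23) has size $1/\Lambda_*$. Also $\partial_n\Xi=O(\Lambda_*)$. The line equation therefore has a unique solution $r(n,\theta)$ for $n$ in an interval $I$ of length $\asymp\Lambda_*^{-2}$.

*The tie line.* Here $\nu\perp\nabla\mathcal A(\mu_*)$, and the line contains $\mathbf M(\mu_*,n)$ for every $n$. Equation (21) gives $|\nu\cdot\nabla r|\asymp1/\Lambda_*$. The right-hand side of (23) then has size $\Lambda_*^{-2}$, which still dominates all errors. So $r(n,\theta)$ exists on the whole prescribed range $I$ of $n$.

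*Slant.* In both cases choose a unit vector $\nu_0\perp\nabla r(\mu_*)$. By (21), $|\nu_0\cdot\nabla\mathcal A(\mu_*)|\asymp1$. Define
$$
s=\frac{\nu_0\cdot\big(\mathbf M-\nabla\Omega(\mu_*)\big)}{\nu_0\cdot\nabla\mathcal A(\mu_*)},
$$
and let $\hat s(n,\theta)$ be its value at $r(n,\theta)$. On the front surface $\nu_0\cdot\nabla r=O(\varepsilon\Lambda_*)$, so (22) gives
$$
\hat s(n,\theta)=n+O(\varepsilon\Lambda_*).
$$
The error is much smaller than $|I|$. In particular, $s$ is a coordinate on the line.

*Folds.* Differentiating the line equation gives $\partial_\theta\mu=Z_\theta\,\mathbf e$. Here $\mathbf e$ is a continuous vector with $(\nabla p-Z_r\nabla r)\cdot\mathbf e=1$, and $(\partial_\mu\mathbf M)\mathbf e$ is tangent to the line. Since $\partial_\mu\mathbf M$ is invertible,
$$
\hat s_\theta=Z_\theta\times(\text{a continuous, nowhere vanishing factor}).\tag{24}
$$
By Proposition 5, $\hat s_\theta(n,\cdot)$ takes both signs. By compactness, its maximum and minimum are bounded away from zero for $n\in I$. All these properties persist for large finite $\delta$.

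*Finite rings.* Put $h_1=h_2$ in (20) and add the line equation for the exact mean. This is an $O(1/L)$ perturbation in $C^1$ of the two equations just solved for $(p,r)$. It yields an arc for each $j$, which we construct on $\theta\in[-1,2]$.

Moving both junctions outward by one minimum describes the same state with $j+2$ peaks and phase exponentially close to $\theta+1$. By local uniqueness, consecutive arcs of equal parity overlap. They form two smooth curves, and $ds/d\theta$ takes both signs in every period. This proves (a) and (b).

*Multiplicity.* Let $s$ lie in the middle half of $I$. The set of $n$ with $\min_\theta\hat s<s<\max_\theta\hat s$ is open. It is nonempty, because the midpoint of this range crosses $s$ as $n$ varies. By the theorems of Sard and Fubini, for almost every $s$ this set contains an $n_0$ at which $s$ is a regular value of $\hat s(n_0,\cdot)$.

Choose a preimage $\theta_1$, with chemical potentials $(p,r)$. By (24), $Z(\cdot,r)$ crosses the value $p$ transversally at $\theta_1$. Let $\theta_2<\theta_1+1$ be the next solution of $Z(\cdot,r)=p$. It also solves the line equation, so $\hat s(n_0,\theta_2)=s$. Hence this crossing is transversal too, and has the opposite sign.

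Thus $D(\cdot,\mu)$ has simple zeros of both slopes, belonging to different fronts. The system consisting of (20) and the two mass constraints is then nondegenerate in $(h_1,h_2,\mu)$, because $\partial_\mu\mathbf M$ is invertible. It has a solution for every $j/L$ in a fixed neighbourhood of $n_0$, with either equal or different fronts. This proves (c).

It also shows that a number proportional to $L$ of the symmetric states satisfy $D_h<0$, with a bound uniform in $L$.

## 5. Linear stability of localized states

We show that the symmetric states with $D_h<0$ are stable. Fix $\varepsilon$, and let $\delta=\infty$ until Section 5.3. The second variation of $\int\mathcal L$ is given by
$$
\mathsf H=\mathsf S^2+\mathsf C,\qquad \mathsf S=-\partial_x^2-2y,\qquad \mathsf C=2\xi+\varepsilon^2R''(y).
$$

### 5.1 Fixed chemical potentials

**Lemma 8.** For large $L$, $\mathsf H\ge0$ and its kernel is spanned by $y'$.

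*Proof.* We use the variables of (7) and Jacobi's method. Suppose a Lagrangian plane of solutions of the linearized Hamiltonian system is a graph $\delta\pi=\mathsf A(x)Y$ over $Y=(\delta w,\delta v)$. Write $\delta v'=\mathsf B(x)Y$ on it. For any $\psi$, with $Y=(\psi,\psi')$, completing the square expresses the second variation on an interval as
$$
\big[Y\cdot\mathsf AY\big]+\int(\psi''-\mathsf BY)^2dx .\tag{25}
$$

*Half-laps.* Let $J_0$ be the translation solution and $J_1$ a solution tangent to the energy level. If $J_1$ has $\delta h>0$ at both ends of a half-lap, then the plane spanned by $J_0$ and $J_1$ is a graph throughout.

Indeed, by the Morse index theorem, the number of points where it is not a graph stays constant under deformations that keep $\delta h\ne0$ at the ends. The half-laps with $h_\Gamma/2\le h<1/6$ and $|c|\le K_0\sigma(h)$ form a connected family. By Lemma 2 and the proof of Lemma 1, they satisfy $\partial\tilde h/\partial c<0$. The admissible initial slopes therefore form a half-line, and the whole set of admissible data is connected. For fixed $h$, $c=0$ and $(\delta h,\delta c)=(1,0)$, the number is zero, since $\delta h=1+o(1)$ along the entire half-lap.

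The reflected statement follows by symmetry. In particular, the tangent planes to the unstable manifold of the background and to the stable manifold of $\Gamma$ are graphs on their respective sides of a junction.

Place the centre of the background at $0$, the junction at $x_1$ and the centre of the patch at $x_2$. It suffices to treat even and odd $\psi$ on $[0,x_2]$.

*The background side.* Start at $0$ with the plane of even or of odd solutions. By (9), there are no focal points while the state is close to the background. By reversibility, the plane is transverse to the stable subspace. It therefore becomes exponentially close to the tangent plane of the unstable manifold, and no focal points occur later. The contribution of $[0,x_1]$ is at least $Y\cdot\mathsf A_-Y$ at $x_1$, with equality only for solutions in this plane.

*The patterned side.* Take the plane spanned by $J_0$ and the solution $J_1$ with $(\delta h,\delta c)=(1,0)$ at $x_2$. Under backward iteration near $\Gamma$, this vector enters the positive cone of (15) and converges exponentially to the tangent of the stable manifold. Its component $\delta h$ stays positive at all extrema, so the plane is a graph $\mathsf A_+$ on $[x_1,x_2]$. Its boundary term at $x_2$ vanishes for both parities, because there $J_0=(0,*,*,0)$ and $J_1=(*,0,0,*)$.

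The second variation is thus at least
$$
Y\cdot(\mathsf A_--\mathsf A_+)Y\big|_{x_1}+\|\psi''-\mathsf BY\|^2_{L^2(x_1,x_2)} .\tag{26}
$$
Up to exponentially small errors, $\mathsf A_--\mathsf A_+$ annihilates the $Y$-component of $J_0$. Its quadratic form at $Y=(1,0)$ is $-P^2D_h>0$.

For odd $\psi$, both planes contain $J_0$ exactly. Hence (26) is nonnegative, and the second variation vanishes only for translations.

For even $\psi$, write $Y(x_1)=t_0J_0+t_1J_1$, using $Y$-components and normalizing $J_1$ at $x_1$. In the forward direction, the component $\delta h$ of $J_1$ decreases from lap to lap, and $J_1$ accumulates at most $O(L)$ phase shifts along $J_0$. The forward propagator within the plane is therefore $O(L)$.

Since $\psi'(x_2)=0$ and $w''(x_2)$ is bounded away from zero, variation of constants gives
$$
|t_0|\le CL^2\big(|t_1|+\|\psi''-\mathsf BY\|\big).
$$
This absorbs the exponentially small errors in (26). The second variation is positive for every nonzero even $\psi$. ∎

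### 5.2 Fixed mean concentrations

Let $\Pi$ remove the mean. The form that governs the conserved dynamics acts on functions of mean zero and is
$$
\mathcal Q(\psi)=\|\Pi\mathsf S\psi\|^2+\langle\mathsf C\psi,\psi\rangle=\langle\mathsf H\psi,\psi\rangle-L^{-1}\langle2y,\psi\rangle^2 .
$$
The second conservation law thus contributes a negative term. We control it through the derivative of the means, as is usual in constrained variational problems (cf. Maddocks, 1987).

On even functions define $B_{ik}=L^{-1}\langle e_i,\mathsf H^{-1}e_k\rangle$, where $e_1=2y$ and $e_2=1$. Differentiating the steady equation at fixed $L$ gives $\mathsf H\,\partial_my=2y$ and $\mathsf H\,\partial_fy=-\varepsilon^2$. The Jacobian determinant of the exact means with respect to $\mu$ is therefore
$$
-B_{22}\big(1-B_{11}+B_{12}^2/B_{22}\big).
$$
It is negative for large $L$, by Lemmas 6 and 7.

Since $\psi$ has mean zero, we may replace $2y$ by $2y-B_{12}/B_{22}$ in $\mathcal Q$. The Cauchy–Schwarz inequality then gives
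$$
\mathcal Q(\psi)\ge\big(1-B_{11}+B_{12}^2/B_{22}\big)\langle\mathsf H\psi,\psi\rangle .\tag{27}
$$
Hence $\mathcal Q\ge0$, with kernel spanned by $y'$.

### 5.3 The nonvariational dynamics

Fix $L$ and $\tau<1$. Each state above continues to large finite $\delta$, by the nondegeneracy found in Section 4.3.

For a perturbation $(U_1,U_2)$, the linearized brackets in (4) are $\mathsf S_iU_i+\delta(U_1-U_2)$. Here $\mathsf S_i\to\mathsf S$ and $\mathsf C_\delta=\delta(\mathsf S_2-\mathsf S_1)\to\mathsf C$, with uniform convergence of the coefficients. Set
$$
\psi=\frac{U_2-\tau U_1}{1-\tau},\qquad \zeta=\delta(U_1-U_2),\qquad \mathsf G=(-\partial_x^2)^{-1}.
$$
Let $\lambda$ be $\delta(1-\tau)/\tau$ times the temporal eigenvalue. On functions of mean zero, the eigenvalue problem becomes
$$
\lambda\mathsf G\psi=-\Pi(\mathsf C_\delta\psi-\tilde{\mathsf S}\zeta),\qquad
\iota\lambda\mathsf G\zeta=-\Pi\big(\tilde{\mathsf S}\psi+\zeta+\delta^{-1}\hat{\mathsf S}\zeta\big),\tag{28}
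$$
where
$$
\tilde{\mathsf S}=\frac{\mathsf S_1-\tau\mathsf S_2}{1-\tau},\qquad \hat{\mathsf S}=\frac{\mathsf S_1-\tau^2\mathsf S_2}{(1-\tau)^2},\qquad \iota=\frac{\tau}{\delta^2(1-\tau)^2}.
$$

The translation mode $(\psi_0,\zeta_0)$ tends to $(y',\xi')$. Problem (28) becomes symmetric when its second equation is multiplied by $-1$. So the hyperplane
$$
\langle\mathsf G\psi,\psi_0\rangle=\iota\langle\mathsf G\zeta,\zeta_0\rangle\tag{29}
$$
is invariant, and for large $\delta$ it is complementary to the translation mode.

Suppose that, along a sequence $\delta\to\infty$, this hyperplane contains eigenfunctions with $\operatorname{Re}\lambda\ge0$. Testing (28) with $(\psi,\zeta)$ and taking real parts gives
$$
\|\zeta\|^2+\delta^{-1}\langle\hat{\mathsf S}\zeta,\zeta\rangle\le-\langle\mathsf C_\delta\psi,\psi\rangle .
$$
We may thus normalize $\|\psi\|=1$, and obtain $\|\zeta\|=O(1)$ and $\|\zeta'\|^2=O(\delta)$.

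Testing the first equation with $\zeta$ gives $\lambda\langle\mathsf G\psi,\zeta\rangle=O(\delta)$. Testing the second with $\psi$ then gives $\|\psi'\|^2\le C(1+\|\psi'\|)$. Hence $\psi$ is bounded in $H^1$, and a subsequence converges in $L^2$ to a nonzero function. The first equation, tested with a suitable fixed smooth function, shows that $\lambda$ is bounded.

Passing to the limit in (28) and (29), we find
$$
\zeta=-\Pi\mathsf S\psi,\qquad \lambda\langle\mathsf G\psi,\psi\rangle=-\mathcal Q(\psi),\qquad \langle\mathsf G\psi,y'\rangle=0 .
$$
By (27), $\psi$ is a multiple of $y'$, which contradicts the last identity.

For large $\delta$, zero is therefore a simple eigenvalue and the remaining spectrum lies in the open left half-plane. For a parabolic equation, a circle of equilibria with this spectrum attracts nearby solutions exponentially (Prüss, Simonett & Zacher, 2009). This proves (d) and completes the proof of the theorem. ∎

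## 6. Conclusion

We have proved that the nonreciprocal CH model has slanted snaking branches whenever $|\alpha|>|\rho|$ and $\vartheta\ne1$, on an open set of temperatures. The slant comes from the lever rule (19). The folds come from front pinning, which the map (15) makes explicit. Their number, and the number of states coexisting at fixed concentrations, grow linearly with the domain size.

The existence results do not involve $Q$. In particular, they hold at $Q\kappa=1$, where the model has no Turing instability. The mobility ratio enters only the stability proof.

The result has three limitations. First, it concerns the deep-quench regime (3) and does not validate the published diagrams at $a=1.25$. Second, it does not follow the branches to their ends on the periodic states, or the asymmetric states along entire rungs. Third, stability requires $\delta$ to be large in terms of $L$, although existence does not. A stability bound uniform in $L$, and a proof of the Hopf bifurcations observed by Frohoff-Hülsmann & Thiele (2021), are left for future work.
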